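\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbf F}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Resolution of singularities for tropical fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every effective tropical fan is the birational image, as a cycle, of a tropical homology manifold. Up to the factor $d!$, where $d$ is the dimension, it is also the image of a unimodular fan of weight one that satisfies local Poincaré duality over the integers. In dimension two, subdivisions and tropical modifications suffice to resolve the singularities. It follows that local Poincaré duality imposes no inequality, other than non-negativity, on the intersection numbers of convex functions. We also give explicit homology manifolds on which the Hodge index theorem and the hard Lefschetz theorem fail.
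\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Most of what is known about the cohomology of tropical varieties requires their local fans to be smooth. The classical smooth models are the Bergman fans of matroids. They satisfy Poincaré duality for tropical homology \cite{JSS19, JRS18}, and their Chow rings satisfy the Kähler package \cite{AHK18}. Amini and Piquerez extended both results to quasilinear fans, and took local Poincaré duality as an intrinsic definition of smoothness \cite{AP23, AP24}. They also observed on examples that tropical modifications can remove singularities, and compared them to blow-ups \cite[Section 12]{AP23}. Two problems come out of their work.

\begin{question}
Can the singularities of a tropical fan be resolved? How much of Hodge theory follows from smoothness alone?
\end{question}

We construct resolutions in every dimension. Since arbitrary fans are then images of smooth ones, smooth fans turn out to be far more varied than the known examples suggest, and neither the hard Lefschetz theorem nor the Hodge--Riemann relations hold for them in general. We now state these results.

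\subsection{Tropical fans and smoothness}

Let $N$ be a lattice. A \emph{tropical fan} of dimension $d$ in $N_\R$ is a rational fan $\Sigma$ of pure dimension $d$, with non-zero integer weights $\omega(\sigma)$ on its facets that satisfy the balancing condition. It is \emph{effective} if the weights are positive.

Let $\K$ be $\Z$ or $\Q$. We call $\Sigma$ \emph{$\K$-smooth} if each of its star fans, $\Sigma$ included, satisfies Poincaré duality for tropical homology with coefficients in $\K$. The $\Q$-smooth fans are the \emph{homologically smooth} fans, or \emph{tropical homology manifolds}, of \cite{AP24}. An effective unimodular fan is \emph{Kähler} if it is $\Q$-smooth and quasi-projective, and the Chow rings of its star fans satisfy the Hodge--Riemann relations for all ample classes. Kähler fans are the local models for the Hodge theory of tropical varieties \cite{AP20, AP24}.

\subsection{Resolution in all dimensions}

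A linear map $\pi$ \emph{contracts} a cone if it lowers its dimension. We write $\pi_*$ for the push-forward of tropical cycles, to which contracted facets do not contribute.

\begin{thm}[Resolution]\label{thm:rational}
Let $\Sigma$ be an effective tropical fan of dimension $d\geq2$ in $N_\R$. There exist an effective $\Q$-smooth tropical fan $\tS$ of dimension $d$ in some $\widetilde N_\R$, and a homomorphism $\pi\colon\widetilde N\to N$, with the following properties.
\begin{enumerate}
\item The map $\pi$ sends a subfan of $\tS$ isomorphically onto a subdivision of $\Sigma$, preserving the lattices of the cones and the weights.
\item It contracts every other facet of $\tS$.
\end{enumerate}
In particular, $\pi_*\tS=\Sigma$.
\end{thm}

An effective $\Z$-smooth fan has all its weights equal to one, so the same statement cannot hold over $\Z$. It does hold if we allow a covering, as in de Jong's theorem on alterations \cite{dJ96}. The degree depends only on the dimension.

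\begin{thm}[Integral resolution]\label{thm:integral}
Let $\Sigma$ be an effective tropical fan of dimension $d\geq2$. There exist a unimodular quasi-projective $\Z$-smooth fan $\tS$, with all weights equal to one, and an integral linear map $\pi$ such that
\[\pi_*\tS=d!\cdot\Sigma .\]
\end{thm}

Both statements are elementary for $d=1$. They are statements about cycles: the image of a contracted facet, which has dimension less than $d$, need not lie in the support of $\Sigma$. For $d\geq3$ we do not know whether this can be avoided, or whether tropical modifications suffice.

\subsection{Surfaces}

In dimension two, we obtain resolutions of the kind suggested in \cite{AP23}, and we determine when they can be Kähler. We say that a tropical fan of dimension two satisfies the \emph{Hodge index theorem} if the intersection form on $A^1(\Sigma,\R)$ has exactly one positive eigenvalue.

\begin{thm}\label{thm:surfaces}
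Every effective tropical fan $\Sigma$ of dimension two becomes $\Q$-smooth after finitely many stellar subdivisions and tropical modifications along holomorphic functions. Moreover, the following are equivalent.
\begin{enumerate}
\item $\Sigma$ satisfies the Hodge index theorem.
\item $\Sigma$ becomes Kähler after finitely many such operations.
\item $\Sigma$ is the push-forward of a Kähler fan.
\end{enumerate}
\end{thm}

\subsection{Smooth fans and Kähler fans}

On a Kähler fan, the intersection numbers of convex functions satisfy the Alexandrov--Fenchel inequalities. This is the source of log-concavity in combinatorial Hodge theory. None of it survives on smooth fans, even under the strongest integrality assumptions.

\begin{thm}\label{thm:examples}
Among unimodular quasi-projective $\Z$-smooth fans of weight one, there exist:
\begin{enumerate}
\item a fan of dimension two in $\R^4$, with eight rays, whose intersection form has signature $(2,2)$;
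\item a fan of dimension three on which hard Lefschetz fails for some ample class in $A^1(\Sigma,\R)$;
\item for any $d\geq2$ and any non-negative integers $p_\alpha$, not all zero, indexed by the $\alpha\in\Z_{\geq0}^n$ of sum $d$, a fan of dimension $d$ with classes of convex functions $\ell_1,\dots,\ell_n$ such that
\[\deg(\ell_1^{\alpha_1}\cdots\ell_n^{\alpha_n})=d!\,p_\alpha\qquad\text{for all }\alpha.\]
\end{enumerate}
\end{thm}

\subsection{Three ingredients in the proofs}

The first is a criterion for smoothness, proved in Section~\ref{sec:criterion}. It reduces Poincaré duality to the exactness of certain Koszul-type complexes.

The second is a new family of smooth fans, the \emph{block fans} of Section~\ref{sec:blocks}. Take a finite set $E$ and a family of subsets $B\subseteq E$, each with a sign. A positive block gives the ray $-\sum_{v\in B}e_v$ in $\R^E$, and a negative block gives the ray $\sum_{v\in B}e_v$. This ray is joined to the coordinate cones of dimension $d-1$ in $B$. A coordinate cone of dimension $d$ is weighted by the signed number of blocks that contain it. If $E$ is the only positive block, this is the Bergman fan of a paving matroid. We allow any number of positive blocks, and show that a triangularity condition on the blocks implies smoothness.

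The third, in Section~\ref{sec:resolution}, is that triangularity can always be achieved by adding coordinates. It then remains to write the weights of a given fan as a signed count of blocks, which is a polarization identity.

\subsection{Related work}

Tropical homology was introduced in \cite{IKMZ19}, and fans with Poincaré duality are studied in \cite{Aks23, AP24}. Babaee and Huh \cite{BH17} found an effective fan that violates the Hodge index theorem, and its Chow ring satisfies Poincaré duality \cite[Section 12]{AP23}. We know of no earlier effective example that is smooth, and of no earlier resolution theorem for fans of dimension at least two.

Our criterion is a converse to the tropical Deligne resolution of Amini and Piquerez \cite{AP24}, who prove that the complexes in question are exact on smooth fans. The algebra to which we apply it is a connected sum of truncated polynomial rings, in the sense of \cite{AAM12}. Writing a function on $d$-subsets as a signed count of blocks is a standard device in the theory of integral designs \cite{GJ73}.

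\subsection*{Basic notations}

We put $M=\operatorname{Hom}(N,\Z)$. A cone of a simplicial fan is identified with its set of rays, and $|\sigma|$ is its dimension. The lattice of $\sigma$ is $N_\sigma$, its annihilator is $M^\sigma$, and the star fan is $\Sigma^\sigma$. A subscript $\K$ denotes extension of scalars.

\section{Preliminaries}

\subsection{Generators and weights}

Let $\Sigma$ be a simplicial tropical fan. Choose a generator $e_\zeta\in N_\Q$ of each ray $\zeta$, order the rays, and write $e_\theta$ for the wedge product of the generators in a set $\theta$. The weight of a facet $\sigma$ \emph{relative to the generators} is the number $w(\sigma)$, of the same sign as $\omega(\sigma)$, such that $w(\sigma)e_\sigma$ is $\omega(\sigma)$ times a generator of $\ext^dN_\sigma$. The balancing condition at a cone $\tau$ of codimension one says that $\sum_\zeta w(\tau\cup\zeta)e_\zeta$ lies in the span of $\tau$.

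Over $\Q$, all the notions below depend only on the generators and on $w$, and not on the lattice. We may therefore allow rational weights. Over $\Z$, we use only unimodular fans and primitive generators, so that $w=\omega$.

\subsection{Tropical homology}

For a cone $\sigma$, set
\[\F_p(\sigma)=\sum_{\eta\supseteq\sigma}\ext^pN_{\eta,\K}\subseteq\ext^pN_\K,\qquad \F^p(\sigma)=\operatorname{Hom}(\F_p(\sigma),\K).\]
The Borel--Moore homology $H^\BM_{p,q}(\Sigma)$ is the homology of the cellular complex with terms $\bigoplus_{|\sigma|=q}\F_p(\sigma)$. The dual complex computes $H_c^{p,q}(\Sigma)$. The fan satisfies \emph{Poincaré duality} if $H^\BM_{p,q}(\Sigma)=0$ for $q\neq d$, and contraction with the fundamental class,
\begin{equation}\label{eq:cap}
\F^{d-p}(0)\longrightarrow H^\BM_{p,d}(\Sigma),\qquad\alpha\longmapsto\bigl(w(\sigma)\,\iota_\alpha e_\sigma\bigr)_{|\sigma|=d},
\end{equation}
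is an isomorphism for every $p$.

Smoothness is unchanged by subdivision. Indeed, tropical homology depends only on the support and satisfies the Künneth formula, and the star fans of a subdivision have supports of the form $|\Sigma^\sigma|\times\R^k$. See \cite{Aks23, AP24}.

\subsection{Chow rings}

We follow \cite[Sections 3--5]{AP23}. The Chow ring $A^\bullet(\Sigma)$ has one generator $x_\zeta$ for each ray. The relations are $\sum_\zeta m(e_\zeta)x_\zeta=0$ for $m\in M$, and $x_\theta:=\prod_{\zeta\in\theta}x_\zeta=0$ if $\theta$ is not a cone. The degree of $x_\sigma$ is $w(\sigma)$ for a facet $\sigma$.

A conewise linear function $\varphi$ has a class $\ell(\varphi)=\sum_\zeta\varphi(e_\zeta)x_\zeta$, which is \emph{ample} if $\varphi$ is strictly convex. The divisor of $\varphi$ has weight $-\deg(\ell(\varphi)x_\tau)$ at a cone $\tau$ of codimension one, and $\varphi$ is \emph{holomorphic} if these weights are non-negative. The \emph{tropical modification} along $\varphi$ is the graph of $\varphi$, together with the vertical cones above the divisor, weighted as in the divisor.

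Every rational fan has a unimodular quasi-projective subdivision. We also use the projection formula \cite{AR10}: the intersection number of $d$ piecewise linear functions on $\pi_*\tS$ equals that of their pullbacks on $\tS$.

\section{A criterion for smoothness}\label{sec:criterion}

\subsection{Statement}

Let $\Sigma$ be a simplicial fan of pure dimension $d$, such that the generators of each cone are part of a basis of $N_\K$. Let $R=R^0\oplus\dots\oplus R^d$ be a commutative graded algebra with $R^0=\K$ and an isomorphism $\deg\colon R^d\to\K$. Fix an element $y_\zeta\in R^1$ for each ray. For a set of rays $\sigma$, put
\[y_\sigma=\prod_{\zeta\in\sigma}y_\zeta,\qquad R_\sigma=R/\operatorname{ann}(y_\sigma).\]
We assume the following.
\begin{itemize}
\item[(C1)] We have $\sum_\zeta m(e_\zeta)y_\zeta=0$ for all $m\in M_\K$. Moreover, $y_\sigma\neq0$ if and only if $\sigma$ is a cone.
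\item[(C2)] For each cone $\sigma$, the module $R_\sigma$ is free of finite rank, and $(x,x')\mapsto\deg(y_\sigma xx')$ is a perfect pairing between $R_\sigma^a$ and $R_\sigma^{d-|\sigma|-a}$ for all $a$.
\end{itemize}
The weights $w(\sigma)=\deg(y_\sigma)$ of the facets are then units of $\K$ by (C2), and they are balanced by (C1).

For a cone $\sigma$ and integers $0\leq i\leq p$, define
\[K^p_i(\sigma)=\bigoplus_{|\theta|=i}R^{p-i}_{\sigma\cup\theta}\,\xi_\theta,\qquad\partial(x\,\xi_\theta)=\sum_{\zeta\in\theta}\pm\,y_\zeta x\,\xi_{\theta\smallsetminus\zeta}.\]
Here $\theta$ runs over sets of rays, the $\xi_\theta$ are monomials in exterior variables $\xi_\zeta$, and the signs are those of the Koszul complex. A summand vanishes unless $\sigma\cup\theta$ is a cone. There is a map
\[r\colon\ext^pM_\K\longrightarrow K^p_p(\sigma),\qquad r(\alpha)=\sum_\theta\alpha(e_\theta)\,\xi_\theta,\]
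and $\partial r=0$ by (C1). Let $D^p_\bullet(\sigma)$ be the subcomplex in which $\theta$ is disjoint from $\sigma$. Our last assumption is the following.
\begin{itemize}
\item[(C3)] For each cone $\sigma$ and each $p\geq0$, the sequence
\[\ext^pM^\sigma_\K\xrightarrow{\ r\ }D^p_p(\sigma)\longrightarrow D^p_{p-1}(\sigma)\longrightarrow\cdots\longrightarrow D^p_0(\sigma)\longrightarrow0\]
is exact.
\end{itemize}

\begin{thm}\label{thm:criterion}
If \textup{(C1)}, \textup{(C2)} and \textup{(C3)} hold, then $(\Sigma,w)$ is $\K$-smooth.
\end{thm}

\subsection{A resolution of the coefficients}

\begin{lemma}\label{lem:coefficients}
The complex $K^p_\bullet(\sigma)$ has homology only in degree $p$, where its homology is $\F^p(\sigma)$.
\end{lemma}

\begin{proof}
Filter the complex by $|\theta\cap\sigma|$. The associated graded complex is the sum, over $\theta'\subseteq\sigma$, of the complexes $D_\bullet^{p-|\theta'|}(\sigma)$ shifted by $|\theta'|$. By (C3), it has homology only in degree $p$, and so does $K^p_\bullet(\sigma)$.

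Let $G\subseteq K^p_p(\sigma)$ be the module of cycles. We claim that $r$ maps onto $G$. Choose $m_\zeta\in M_\K$, for $\zeta\in\sigma$, dual to the generators of $\sigma$. Let $g\in G$ lie in step $a$ of the filtration. For each $\theta'\subseteq\sigma$ of size $a$, the terms of $g$ with $\theta\cap\sigma=\theta'$ form a cycle of $D^{p-a}_{p-a}(\sigma)$. By (C3), this cycle is $r(\alpha_{\theta'})$ for some $\alpha_{\theta'}\in\ext^{p-a}M^\sigma_\K$. The element
\[r\Bigl(\sum_{\theta'}\pm\,\alpha_{\theta'}\wedge\bigwedge_{\zeta\in\theta'}m_\zeta\Bigr)\]
lies in step $a$ and has the same leading terms as $g$. The claim follows by induction on $a$.

The module $\F_p(\sigma)$ is generated by the $e_\theta$ such that $|\theta|=p$ and $\sigma\cup\theta$ is a cone. Hence $\F^p(\sigma)$ is a submodule of $K^p_p(\sigma)$. It contains the image $G$ of $r$, with torsion quotient. Since $K^p_{p-1}(\sigma)$ is free, $G$ is saturated, and so $G=\F^p(\sigma)$.
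\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

The assumptions pass to the star fan $\Sigma^\sigma$, with the algebra $R_\sigma$. It thus suffices to prove Poincaré duality for $\Sigma$.

For $\sigma\subseteq\sigma'$, the quotient maps give a morphism $K^p_\bullet(\sigma)\to K^p_\bullet(\sigma')$, which extends the restriction $\F^p(\sigma)\to\F^p(\sigma')$. By Lemma~\ref{lem:coefficients}, $H_c^{p,\bullet}(\Sigma)$ is the cohomology of the double complex
\[\bigoplus_{\sigma,\theta}R^{p-|\theta|}_{\sigma\cup\theta}\,\xi_\theta ,\]
in which the summand $(\sigma,\theta)$ has total degree $|\sigma|+p-|\theta|$.

Fix $\theta\neq\varnothing$ and a ray $\zeta\in\theta$. For $\zeta\notin\sigma$, the differential identifies the summands $(\sigma,\theta)$ and $(\sigma\cup\zeta,\theta)$. The row indexed by $\theta$ is therefore acyclic. We are left with the row $\theta=\varnothing$, which is $\bigoplus_\sigma R^p_\sigma$ with the quotient maps. By (C2), this row is dual to $D^{d-p}_\bullet(0)$. The latter is a complex of free modules. Its only homology is the free module $\F^{d-p}(0)$, at $|\sigma|=d-p$, which corresponds to total degree $d$.

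It follows that $H_c^{p,q}(\Sigma)$, and hence $H^\BM_{p,q}(\Sigma)$, vanishes for $q\neq d$, and is free of the same rank as $\F^{d-p}(0)$ for $q=d$. Since the weights are units, the map \eqref{eq:cap}, followed by the inclusion of cycles into chains, can be identified with the restriction
\[\F^{d-p}(0)\longrightarrow\bigoplus_{|\sigma|=d}\F^{d-p}(\sigma).\]
This is dual to a surjection of free modules, so it is injective with saturated image. Comparing ranks, we conclude that \eqref{eq:cap} is an isomorphism.\qed

\section{Block fans}\label{sec:blocks}

In this section $d\geq2$. For $a\in\K^E$ and $\sigma\subseteq E$, we write $a^\sigma=\prod_{v\in\sigma}a_v$.

\subsection{Block systems}

\begin{defi}\label{def:blocks}
A \emph{block system} over $\K$ on a finite set $E$ is a sequence of pairs $(c_j,a_j)$, $0\leq j\leq n$. Here $c_j$ is a unit of $\K$, and $a_j\in\K^E$ is a non-zero vector whose non-zero coordinates are positive units. The support $B_j$ of $a_j$ is called a \emph{block}, and is \emph{positive} or \emph{negative} according to the sign of $c_j$. We require that $B_0=E$, that $c_0>0$, and that
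\[w(\sigma):=\sum_jc_j\,a_j^\sigma\geq0\qquad\text{for every $d$-subset $\sigma\subseteq E$.}\]
The system is \emph{triangular} if the following conditions hold.
\begin{itemize}
\item[(B1)] Each non-zero $w(\sigma)$ is a unit.
\item[(B2)] Negative blocks are pairwise distinct and have more than $d$ elements. Positive blocks have at least $d$ elements, and of any two of them, one has at least $d$ elements outside the other.
\item[(B3)] Each $B_j$ with $j>0$ contains an element $v_j$, its \emph{pivot}, with the following property. If $\sigma$ is a $d$-subset of $B_j$ containing $v_j$, then $w(\sigma)=0$, and no $B_i$ with $i>j$ contains $\sigma$.
\end{itemize}
\end{defi}

Over $\Z$, a block system is just a family of subsets with signs, and $w(\sigma)$ is the signed number of blocks containing $\sigma$.

\subsection{The fan of a triangular system}

Let $(e_v)_{v\in E}$ be the standard basis of $\K^E$, and put $f_j=-\sgn(c_j)\,a_j$. We denote the rays generated by $e_v$ and $f_j$ by $v$ and $j$. The \emph{block fan} of a triangular system consists of the following facets and their faces:
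\begin{itemize}
\item the cones $\sigma$, where $\sigma\subseteq E$ is a $d$-subset with $w(\sigma)>0$, with weight $w(\sigma)$;
\item the cones $\tau\cup j$, where $\tau\subseteq B_j$ is a $(d-1)$-subset, with weight $|c_j|\,a_j^\tau$.
\end{itemize}
The weights are relative to the generators $e_v$ and $f_j$. Since $B_0=E$, every subset of $E$ of size less than $d$ is a cone.

\begin{lemma}\label{lem:fan}
These cones form a quasi-projective simplicial fan, and the generators of each cone are part of a basis of $\K^E$.
\end{lemma}

\begin{proof}
The last assertion holds because $f_j$ has a unit coordinate outside $\tau$ whenever $|\tau|<d$.

To see that we have a fan, we show that a point $x$ of the support has a unique expression as a positive combination of the generators of a cone. A positive block occurs in the expression exactly when $x$ has a negative coordinate. If this block is $B_j$, then $x$ is supported in $B_j$ and is negative at all but at most $d-1$ elements of $B_j$. By (B2), this determines $j$. A negative block $B_j$ occurs exactly when $x\geq0$ and $x$ has more than $d$ non-zero coordinates, and then $B_j$ is the support of $x$. In both cases, the coefficient of $f_j$ is the absolute value of $\min_{v\in B_j}x_v/a_{j,v}$. This determines the other coefficients.

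Now choose $\lambda_j>0$, large for the positive blocks and small for the negative ones. Define a conewise linear function by $\varphi(e_v)=0$ and $\varphi(f_j)=\sgn(c_j)\lambda_j$. For $\tau\subseteq E$ with $|\tau|<d$, let $m_\tau$ be the sum of the coordinates outside $\tau$. Then $\varphi+m_\tau$ vanishes on $\tau$ and is positive on all other rays. Likewise, $\varphi+\lambda_jm_\tau/m_\tau(a_j)$ vanishes on the cone $\tau\cup j$ and is positive on the adjacent rays. So $\varphi$ is strictly convex.
\end{proof}

\subsection{The algebra of a triangular system}\label{sec:algebra}

Let $R^0=R^d=\K$, and let $R^a=\bigoplus_j\K\,t_j^a$ for $0<a<d$. Define the product by $t_it_j=0$ for $i\neq j$ and $\deg(t_j^d)=c_j$. Put
\[y_v=\sum_ja_{j,v}\,t_j,\qquad y_j=\sgn(c_j)\,t_j .\]

For a linear form $m$, we have $\sum_vm(e_v)y_v=\sum_jm(a_j)t_j=-\sum_jm(f_j)y_j$. A square-free monomial $y_\sigma$ is non-zero exactly when $\sigma$ is a cone, and for a facet its degree is the weight given above. This is (C1).

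Let $\sigma$ be a cone of codimension $k$. For $0<a<k$, the module $R^a_\sigma$ has as a basis the $t_j^a$ with $t_jy_\sigma\neq0$. The pairing of (C2) is diagonal in these bases, with unit entries. The map $x\mapsto\deg(y_\sigma x)$ identifies $R^k_\sigma$ with $\K$, where for $k=0$ we use (B1). This is (C2).

We note for later use that $x_\zeta\mapsto y_\zeta$ identifies $A^1$ of the block fan with $R^1$, and preserves the degrees of products of $d$ classes.

\subsection{Smoothness}

\begin{thm}\label{thm:block}
The block fan of a triangular system over $\K$ is $\K$-smooth.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:criterion}, it remains to check (C3) at a cone $\sigma$ of codimension $k$. There is nothing to prove if $p=0$, or if $p>k$, when the complex is zero. Assume $1\leq p\leq k$. We distinguish three cases.

\smallskip
\noindent\emph{First case: $\sigma=\tau\cup j$.} The complex $D^p_\bullet(\sigma)$ is the Koszul complex of the units $(a_{j,v})_{v\in B_j\smallsetminus\tau}$, truncated at degree $p$. It is exact below degree $p$. Its cycles of degree $p$ form the $p$-th exterior power of
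\[\Bigl\{m\in\K^{B_j\smallsetminus\tau}\Bigm|\sum_va_{j,v}m_v=0\Bigr\}.\]
This module is the image of $M^\sigma_\K$, as required.

\smallskip
\noindent\emph{Second case: $\sigma\subseteq E$ and $p<k$.} In degrees less than $p$, the complex $D^p_\bullet(\sigma)$ is a direct sum over the blocks $B_j\supseteq\sigma$. The $j$-th summand is the Koszul complex on the variables $\xi_v$, $v\in B_j\smallsetminus\sigma$, and $\xi_j$, with $\partial\xi_v=a_{j,v}$ and $\partial\xi_j=\sgn(c_j)$. In degree $p$, there is one basis element $\xi_\theta$ for each $p$-subset $\theta$ of $E\smallsetminus\sigma$, and the other basis elements are the Koszul monomials divisible by some $\xi_j$.

A cycle $z$ of degree less than $p$ in the $j$-th summand is the boundary of $\pm\,\xi_j\wedge z$. Now take a cycle of degree $p$. The coordinates indexed by $E\smallsetminus\sigma$ form a basis of $M^\sigma_\K$. So after subtracting some $r(\alpha)$, the cycle has the form $\sum_j\xi_j\wedge z_j$, with $z_j$ free of $\xi_j$. In the $j$-th summand of its boundary, the part free of $\xi_j$ is $\pm z_j$. Hence every $z_j$ vanishes.

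\smallskip
\noindent\emph{Third case: $\sigma\subseteq E$ and $p=k$.} The maps $x\mapsto\deg(y_{\sigma\cup\theta}\,x)$ identify $D^k_\bullet(\sigma)$ with the augmented chain complex of the link $\Delta$ of $\sigma$. We write $j*z$ for the cone with apex $j$ over a chain $z$.

The closed star of the vertex $0$ in $\Delta$ is acyclic, and contains every subset of $E\smallsetminus\sigma$ of size less than $k$. The chain complex of $\Delta$ relative to this star is therefore a direct sum. It has one summand in top degree for each facet of $\Delta$ contained in $E$. For each block $B_j\supseteq\sigma$ with $j>0$, it has a summand equal to the shifted augmented chain complex of the $(k-2)$-skeleton of the simplex on $B_j\smallsetminus\sigma$. So $\Delta$ has reduced homology only in top degree, and its top cycles are generated by
\[\gamma_\theta=\theta-0*\partial\theta\quad\text{for } w(\sigma\cup\theta)>0,\qquad \gamma_{\theta,j}=0*\partial\theta-j*\partial\theta\quad\text{for } \sigma\cup\theta\subseteq B_j ,\]
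where $\theta$ runs over the $k$-subsets of $E\smallsetminus\sigma$. We must show that these cycles lie in the image of $r$.

Let $\alpha_\theta$ be the wedge product of the coordinates in $\theta$. For $v\in\theta$, the facet $\sigma\cup(\theta\smallsetminus v)\cup j$ has weight $|c_j|\,a_j^{\sigma\cup\theta\smallsetminus v}$, and the coordinate of $f_j$ at $v$ is $-\sgn(c_j)a_{j,v}$. Therefore
\begin{equation}\label{eq:relation}
r(\alpha_\theta)=w(\sigma\cup\theta)\,\theta-\sum_jc_j\,a_j^{\sigma\cup\theta}\,j*\partial\theta=w(\sigma\cup\theta)\,\gamma_\theta+\sum_jc_j\,a_j^{\sigma\cup\theta}\,\gamma_{\theta,j},
\end{equation}
where the terms in $\theta$ and $\gamma_\theta$ are absent if $w(\sigma\cup\theta)=0$.

We show by induction on $j$ that all the $\gamma_{\theta,j}$ lie in the image. They vanish for $j=0$. Let $j>0$, and suppose first that $\sigma\cup\theta$ contains the pivot $v_j$. By (B3), the right-hand side of \eqref{eq:relation} is a unit multiple of $\gamma_{\theta,j}$ plus a combination of the $\gamma_{\theta,i}$ with $i<j$. So $\gamma_{\theta,j}$ lies in the image. If $v_j\notin\sigma\cup\theta$, the identity $\partial\partial(\theta\cup v_j)=0$ expresses $\gamma_{\theta,j}$ in terms of cycles $\gamma_{\theta',j}$ with $v_j\in\theta'$. This completes the induction.

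Finally, \eqref{eq:relation} and (B1) show that the $\gamma_\theta$ lie in the image as well.
\end{proof}

\section{Resolution in all dimensions}\label{sec:resolution}

\subsection{Completion of a block system}\label{sec:completion}

Consider any block system on a set $C$, and any family $\mathcal A$ of $d$-subsets of $C$ of positive weight. We enlarge the system in two steps. Every element that we add has coordinate $1$ in $a_0$, and coordinate $0$ in the other vectors unless we say otherwise.

\smallskip
\noindent\emph{Step 1: private elements.} For each $j\geq0$, add $d$ new elements, called the private elements of $B_j$. If $j>0$, give them the coordinate $\delta$ in $a_j$. We take $\delta=1$ over $\Z$, and $\delta>0$ small over $\Q$. A $d$-subset that contains a private element lies in $B_0$ and in at most one other block, so its weight is non-negative.

\smallskip
\noindent\emph{Step 2: absorption.} To \emph{absorb} a $d$-subset $\sigma$ of positive weight, write $w(\sigma)$ as a sum of positive units. Over $\Q$ we use a single term. For each term $u$, add a new element $s$ and a negative block $\sigma\cup s$, with data $(c,a)$ given by
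\[c=-u/a_0^\sigma,\qquad a_v=a_{0,v}\ \text{ for }v\in\sigma,\qquad a_s=c_0/|c| .\]
This block lowers the weight of $\sigma$ by $u$. On its other $d$-subsets, it cancels the contribution of $B_0$ exactly. So after the absorption, all the $d$-subsets of the new blocks have weight zero.

We absorb the members of $\mathcal A$. We also absorb every $d$-subset of positive weight that lies in an original block $B_j$, $j>0$, and contains one of its private elements. We then order the blocks as follows: first $B_0$, then the blocks of Step 2, then the other original blocks. We call the result the \emph{completion} along $\mathcal A$.

\begin{lemma}\label{lem:completion}
The completion satisfies \textup{(B2)} and \textup{(B3)}. The members of $\mathcal A$ have weight zero, and the other $d$-subsets of $C$ keep their weights. All remaining weights are zero or units.
\end{lemma}

\begin{proof}
The private elements and the elements $s$ ensure (B2). A $d$-subset not contained in $C$ has weight zero if it lies in a block other than $B_0$. Otherwise its weight is the unit $c_0a_0^\sigma$.

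As the pivot of a block $\sigma\cup s$, take $s$, which lies only in this block and in $B_0$. As the pivot of an original block, take a private element. Apart from that block, it lies only in $B_0$ and in blocks of Step 2. This gives (B3).
\end{proof}

\subsection{Decomposition of a tropical fan}

Let $\Sigma$ be an effective unimodular tropical fan of dimension $d$, with set of rays $\Sigma_1$. We consider finite sets $C\supseteq\Sigma_1$ with a vector $u_v\in N$ for each $v\in C$, where $u_\zeta$ is the primitive generator of $\zeta$ for $\zeta\in\Sigma_1$. A subset of $C$ is \emph{zero-sum} if its vectors add up to zero. It is \emph{degenerate} if they span a space of dimension less than $d$.

\begin{prop}\label{prop:decomposition}
There exist such a set $C$ and a block system over $\Z$ on $C$ with the following properties.
\begin{enumerate}
\item Every block is zero-sum or degenerate.
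\item A facet $\sigma$ of $\Sigma$ has weight $d!\,\omega(\sigma)$. Every other non-degenerate $d$-subset of $C$ has weight zero.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L\subseteq\Z^{\Sigma_1}$ be the lattice of linear relations among the $u_\zeta$. It is the dual of $A^1(\Sigma)$. The multilinear form $(x_1,\dots,x_d)\mapsto\deg(x_1\cdots x_d)$ on $A^1(\Sigma)$ is therefore a sum of tensors $\rho_1\otimes\dots\otimes\rho_d$ with $\rho_i\in L$.

We first add to $\Sigma_1$ elements that \emph{lie over} a ray $\zeta$, with vector $\pm u_\zeta$. The ray $\zeta$ lies over itself. Let $S$ be the quotient of the polynomial ring $\Z[C]$ by all products of two elements, equal or not, that lie over the same ray. Its part of degree $d$ has as a basis the $d$-subsets that lie over $d$ distinct rays. View each $\rho\in L$ as the linear element $\sum_\zeta\rho_\zeta\,\zeta$ of $S$. Summing over the t.\,p.\ decomposition above, we get
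\begin{equation}\label{eq:polar}
\sum\rho_1\cdots\rho_d=d!\sum_{\sigma\in\Sigma_d}\omega(\sigma)\,\sigma\qquad\text{in }S,
\end{equation}
where ``t.\,p.'' stands for the chosen decomposition into pure tensors and $\Sigma_d$ is the set of facets.

For $P\subseteq C$, let $s_k(P)\in S$ be the sum of the $k$-subsets of $P$. We claim that, after enlarging $C$, each product $\rho_1\cdots\rho_d$ is an integer combination of elements $s_d(P)$ with $P$ zero-sum.

Consider a factor $\rho_i$, written as a sum of terms $\pm\zeta$. For each term, add two new elements $a$ and $b$ over $\zeta$, with vectors $-u_\zeta$ and $u_\zeta$. We have
\[\zeta=(\zeta+a)-a,\qquad-\zeta=-(\zeta+a)+(a+b)-b.\]
Thus $\rho_i$ is a signed sum of elements $s_1(P)$. Each $P$ is a zero-sum pair lying over a single ray, except for one, which collects the last terms of these identities. That set consists of new elements, and it is zero-sum because $\rho_i$ is a relation.

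We use different new elements for different factors, and expand the product. In a term $s_1(P_1)\cdots s_1(P_d)$, two of the sets can meet only if they are pairs lying over the same ray, and then the term is zero in $S$. If the sets are pairwise disjoint, inclusion--exclusion gives
\[s_1(P_1)\cdots s_1(P_d)=\sum_{I\subseteq\{1,\dots,d\}}(-1)^{d-|I|}\,s_d\Bigl(\bigcup_{i\in I}P_i\Bigr).\]
All these unions are zero-sum, which proves the claim.

By \eqref{eq:polar}, we now have a signed family of non-empty zero-sum sets that gives the weights in (2) to all the $d$-subsets lying over distinct rays. Add one more element to $C$, with the vector that makes $C$ zero-sum. Add the positive block $B_0=C$ and a negative copy of it, so that no weight changes. If a $d$-subset has negative weight, it contains two elements over the same ray, so it is degenerate. Add it as a positive block as many times as is needed to bring its weight to zero. This does not affect the other $d$-subsets, and it gives the required system.
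\end{proof}

\subsection{Proof of Theorems~\ref{thm:rational} and~\ref{thm:integral}}

After a subdivision, we may assume that $\Sigma$ is unimodular. Take the block system of Proposition~\ref{prop:decomposition}, and complete it over $\Z$ along a family $\mathcal A$ specified below. Let $E$ be the resulting ground set. Define $\pi\colon\Z^E\to N$ by $\pi(e_v)=u_v$ for $v\in C$, and $\pi(e_v)=0$ otherwise. We examine the effect of $\pi$ on each type of facet.
\begin{itemize}
\item A facet contained in $E$ is contracted unless it is a facet of $\Sigma$, by Proposition~\ref{prop:decomposition}(2).
\item A facet $\tau\cup j$ that comes from an original block is contracted. Indeed, either $\pi(f_j)=0$, or the vectors of the whole block span a space of dimension less than $d$.
\item The facets that come from a block $\sigma\cup s$ of Step 2 are mapped into the span of $\pi(\sigma)$. So they are contracted unless $\sigma$ is a facet of $\Sigma$. In that case $\pi(f_j)=\sum_{\zeta\in\sigma}u_\zeta$, and the facets containing $s$ are contracted. The remaining $d$ facets are mapped isomorphically, with their lattices, onto the facets of the unimodular stellar subdivision of $\sigma$.
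\end{itemize}

For Theorem~\ref{thm:integral}, let $\mathcal A$ consist of all the $d$-subsets of $C$ of positive weight. By Lemma~\ref{lem:completion}, the completion is triangular over $\Z$. Its block fan $\tS$ has weight one. It is unimodular and quasi-projective by Lemma~\ref{lem:fan}, and $\Z$-smooth by Theorem~\ref{thm:block}. Each facet $\sigma$ of $\Sigma$ is absorbed by $d!\,\omega(\sigma)$ blocks, so $\pi_*\tS=d!\cdot\Sigma$.

For Theorem~\ref{thm:rational}, leave the facets of $\Sigma$ out of $\mathcal A$. The completion is triangular over $\Q$, so its block fan $\tS$ is $\Q$-smooth. It contains a copy of $\Sigma$, with weights $d!\,\omega(\sigma)$, and all its other facets are contracted. Divide all the weights relative to the generators by $d!$, and use the lattice
\[\widetilde N=\bigl\{x\in\tfrac1{d!}\Z^E\bigm|\pi(x)\in N\bigr\}.\]
This does not change the lattices of the cones in the copy of $\Sigma$, since $\Sigma$ is unimodular. The span of a contracted facet contains a primitive vector $x\in\Z^E$ with $\pi(x)=0$, and $x/d!\in\widetilde N$. So the lattice of that facet grows by an index divisible by $d!$, and its weight is an integer.\qed

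\section{Resolution of surfaces by tropical modifications}

We prove Theorem~\ref{thm:surfaces}. We work over $\Q$, with weights relative to generators. We may use functions with rational slopes, since replacing a function by a positive multiple only rescales the new coordinate of the modification.

\subsection{Two moves}

Let $\Sigma$ be an effective tropical fan of dimension two, and write $x\cdot x'=\deg(xx')$ for $x,x'\in A^1(\Sigma,\Q)$. This quadratic space and the family $(x_\zeta)$ determine $\Sigma$ up to a linear isomorphism of its span. Indeed, the linear functions on $\Sigma$ are the linear relations among the $x_\zeta$. The facets are the pairs of distinct rays with $x_\zeta\cdot x_\eta>0$, and this number is the weight. The following two moves are direct from the definitions.
\begin{itemize}
\item[(M1)] Let $y$ be a class such that the numbers $y\cdot x_\zeta$ are non-negative and not all zero. A function $\varphi$ with $\ell(\varphi)=-y$ is holomorphic. The modification along $\varphi$ preserves the quadratic space, and \emph{appends} $y$ to the family.
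\item[(M2)] Let $\{\zeta,\eta\}$ be a facet of weight $w$, and let $\alpha,\beta\in\Q_{>0}$. The stellar subdivision at $\alpha e_\zeta+\beta e_\eta$ adds an orthogonal summand $\Q\varepsilon$, with $\varepsilon^2=-w/\alpha\beta$. It appends $\varepsilon$, and replaces $x_\zeta$ and $x_\eta$ by $x_\zeta-\alpha\varepsilon$ and $x_\eta-\beta\varepsilon$.
\end{itemize}

A function whose class lies in the radical of the form has trivial divisor. The modification along it is its graph, on which the function becomes linear. After finitely many such modifications, we may assume that the form is non-degenerate. After subdivisions, we may also assume that $\Sigma$ has an ample class $h$. Then $h^2>0$ and $h\cdot x_\zeta>0$ for all $\zeta$.

\subsection{A positive orthogonal basis}

\begin{lemma}\label{lem:basis}
After finitely many moves, $A^1(\Sigma,\Q)$ has an orthogonal basis $(z_j)$ such that $z_j\cdot x_\zeta>0$ for all $j$ and $\zeta$.
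\end{lemma}

\begin{proof}
Append four copies of $h$. They form two disjoint facets, which we subdivide with $\alpha=\beta=1$. The new classes satisfy $\varepsilon_1^2=\varepsilon_2^2=-h^2$. The class
\[\nu=h-\tfrac35\varepsilon_1-\tfrac45\varepsilon_2\]
has $\nu^2=0$. Its product with each old $x_\zeta$, each $\varepsilon_i$ and each $h-\varepsilon_i$ is positive.

Take any orthogonal basis $(z_j)$. The isotropic quadric is smooth of positive dimension and has a rational point, so its rational points are Zariski dense. Hence there is an isotropic $\nu'$ with $\nu\cdot\nu'=1$ and $z_j\cdot\nu'\neq0$ for all $j$. Changing signs, we may assume that $z_j\cdot\nu'>0$. For $T\in\Q_{>0}$, let $g_T$ be the isometry that sends $\nu$ to $T\nu$ and $\nu'$ to $\nu'/T$, and fixes their orthogonal complement. Then $g_T(z_j)/T$ tends to $(z_j\cdot\nu')\,\nu$ as $T\to\infty$. So the basis $(g_T(z_j))$ has the required property for $T$ large.
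\end{proof}

\subsection{Proof of Theorem~\ref{thm:surfaces}}

Let $C$ be the set of rays of the fan given by Lemma~\ref{lem:basis}. Put
\[c_j=z_j^2,\qquad t_j=\sgn(c_j)\,z_j,\qquad a_{j,v}=(x_v\cdot z_j)/|c_j|>0\quad(v\in C).\]
Then $x_v=\sum_ja_{j,v}t_j$. Since $h^2>0$, some $c_j$ is positive, and we number it $c_0$. We obtain a block system over $\Q$ on $C$, whose weights are the numbers $x_v\cdot x_{v'}$.

Append all the $z_j$, which is allowed since they are orthogonal. The quadratic space and the family of classes are now given by the formulas of Section~\ref{sec:algebra}. We claim that the completion along $\mathcal A=\varnothing$ can be carried out by moves.

Adding a private element appends the class $t_0$ or $t_0+\delta t_j$. Absorbing a pair $\{v,v'\}$ adds a block with data $(c,a)$. To realize it, first apply (M2) with $\alpha=a_v$ and $\beta=a_{v'}$, so that $\varepsilon^2=c$. Then append the class $t_0-a_s\varepsilon$ of the new element $s$. In each use of (M1), the products of the appended class with the previous ones are weights of the system at that stage, so they are non-negative. This proves the claim.

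The resulting fan is isomorphic over $\Q$ to the block fan of the completion. It is $\Q$-smooth by Lemma~\ref{lem:completion} and Theorem~\ref{thm:block}. This proves the first assertion.

None of our operations changes the number of positive eigenvalues of the intersection form. Assume (1), and subdivide the smooth fan so that it is unimodular and quasi-projective. Its form on $A^1$ is non-degenerate, with one positive eigenvalue. By smoothness, the top Chow group of each star fan has dimension one, and ample classes have positive degree. These are the Hodge--Riemann relations in dimension at most two, so (2) holds.

The implication from (2) to (3) is clear. Finally, assume that $\Sigma=\pi_*\tS$ with $\tS$ Kähler. By the projection formula, the intersection form of $\Sigma$ is a pullback of that of a subdivision of $\tS$. So it has at most one positive eigenvalue. It has at least one, as we see on a quasi-projective subdivision. This gives (1).\qed

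\section{Further discussions and examples}

The three examples below prove Theorem~\ref{thm:examples}.

\subsection{Failure of the Hodge index theorem}

\begin{example}
Let $d=2$ and $E=\{1,2,3,4\}$. Take the positive blocks $B_0=E$ and $B_3=\{1,2\}$, and the negative blocks $B_1=\{1,2,3\}$ and $B_2=\{1,2,4\}$. The pair $\{3,4\}$ has weight one, and all other pairs have weight zero. The system is triangular over $\Z$, with pivots $v_1=3$, $v_2=4$ and $v_3=1$. The rays of the block fan are generated by $e_1,\dots,e_4$ and
\[f_0=-(1,1,1,1),\quad f_1=(1,1,1,0),\quad f_2=(1,1,0,1),\quad f_3=-(1,1,0,0).\]
Its thirteen facets are the cone $\langle e_3,e_4\rangle$ and the cones $\langle e_v,f_j\rangle$ with $v\in B_j$. The fan is $\Z$-smooth by Theorem~\ref{thm:block}. In the basis $(t_j)$, its intersection form is $\operatorname{diag}(1,-1,-1,1)$.
\end{example}

\subsection{Failure of hard Lefschetz}

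On a fan of dimension three, write $Q_\ell(x,x')=\deg(\ell xx')$ for $x,x'\in A^1(\Sigma,\R)$. If hard Lefschetz holds for $\ell$, then $Q_\ell$ is non-degenerate. The ample cone is convex. So it suffices to find two ample classes whose forms have different numbers of positive eigenvalues.

\begin{example}
Let $d=3$ and $C=\{u,v\}\sqcup W$, with $|W|=6$. Take the positive block $B_0=C$, two negative copies of $C$, and every $3$-subset of $C$ as a positive block. All weights are zero. Let $\Sigma$ be the block fan of the completion over $\Z$, and let $b$ be its number of positive blocks. Consider the convex function
\[\varphi(X)=-4\min(X_u,X_v)-(\text{the sum of the three smallest $X_w$, $w\in W$}).\]
Let $\Sigma'$ be the unimodular stellar subdivision of $\Sigma$ at the cone $\{u,v\}$. By \cite{DP85}, further unimodular stellar subdivisions of two-dimensional cones give a fan $\Sigma''$ on which $\varphi$ is conewise linear. This fan is unimodular, quasi-projective and $\Z$-smooth.

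Subdividing a two-dimensional cone $\tau$ adds to $A^1$ a class $\varepsilon$. For pulled-back classes $x$ and $x'$, it satisfies
\[\deg(\varepsilon xx')=0,\qquad\deg(\varepsilon^2x)=-\deg(x_\tau x).\]
If $\ell$ is ample, then $\ell-s\varepsilon$ is ample for small $s>0$ \cite[Section 11]{AP23}. As $s\to0$, its form tends to the orthogonal sum of $Q_\ell$ and a negative line. On $\Sigma$, the ample class $\sum\lambda_jt_j$ of Lemma~\ref{lem:fan} has the form $\operatorname{diag}(c_j\lambda_j)$. Hence $\Sigma''$ has an ample class whose form has exactly $b$ positive eigenvalues.

We now compute $Q=Q_{\ell(\varphi)}$ on the classes pulled back from $\Sigma'$. The rays added after $\Sigma'$ do not contribute. Let $\varepsilon$ be the class of the ray $e_u+e_v$. Since $\varphi$ vanishes on the basis vectors of $\Z^E$, we may replace $\ell(\varphi)$ by
\[\sum_j\mu_jt_j-4\varepsilon,\qquad\text{where }\mu_j=\sgn(c_j)\,\varphi(f_j).\]
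We have $\mu_j>0$ for every positive block. Let $J$ index the blocks that contain both $u$ and $v$. For $j\in J$, the value $\mu_j$ is $7$ for the three copies of $C$, it is $5$ for the six blocks that come from the sets $\{u,v,w\}$, and it is $4$ for the blocks of Step 2.

The relation $(y_u-\varepsilon)(y_v-\varepsilon)=0$ gives $\deg(\varepsilon^3)=-2\sum_{j\in J}c_j$. Also, $\deg(\varepsilon^2t_j)$ is $-c_j$ for $j\in J$ and zero otherwise. It follows that the $t_j$ are pairwise orthogonal, with $Q(t_j,t_j)=c_j\mu_j$. The class $z=\varepsilon-\sum_{j\in J}(4/\mu_j)\,t_j$ is orthogonal to all of them, and
\[Q(z,z)=-\sum_{j\in J}c_j\,\frac{(\mu_j-4)^2}{\mu_j}=\frac97-\frac65>0.\]
So $Q$ has more than $b$ positive eigenvalues. Since $\varphi$ is convex, $\ell(\varphi)$ is a limit of ample classes, and the same holds for an ample class close to it.
\end{example}

\subsection{Arbitrary intersection numbers}

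\begin{example}
For $0\leq a\leq d$, let $L_a\subseteq\R^d$ be the $a$-skeleton of the fan of $\mathbb P^d$, with weight one. Given the integers $p_\alpha$, the cycle
\[\Sigma=\sum_\alpha p_\alpha\,L_{\alpha_1}\times\dots\times L_{\alpha_n}\subseteq(\R^d)^n\]
is an effective tropical fan of dimension $d$. Let $h_i$ be the convex function $\max(0,-X_1,\dots,-X_d)$ on the $i$-th factor. Then $\deg\prod_i\ell(h_i)^{\alpha_i}=p_\alpha$. Apply Theorem~\ref{thm:integral} to $\Sigma$, and take a unimodular quasi-projective subdivision of $\tS$ on which the convex functions $h_i\circ\pi$ are conewise linear. By the projection formula, their intersection numbers are $d!\,p_\alpha$.
\end{example}

\subsection{Questions}

\begin{question}
For $d\geq3$, can the resolution in Theorem~\ref{thm:rational} be chosen so that $\pi$ maps the support of $\tS$ into that of $\Sigma$? Can it be obtained by subdivisions and tropical modifications?
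\end{question}

\begin{question}
Which effective tropical fans of dimension at least three are push-forwards of Kähler fans? Is the factor $d!$ in Theorem~\ref{thm:integral} necessary?
\end{question}

\end{document}
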